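# The Top Genus of Open BPS Invariants of Toric Calabi-Yau 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an explicit bound on the genus of the non-zero open BPS invariants of a toric Calabi-Yau 3-fold with any number of framed Aganagic-Vafa outer branes. No bound that is monotone in the curve class can be smaller. The invariants in the bounding genus are, up to sign, sums of hook characters. When the 3-fold has no $(-1,-1)$-curves, we determine for every class whether its invariants vanish and, if they do not, its exact top genus.

## 1. Introduction

### 1.1. A Castelnuovo bound for open BPS invariants

Let $X$ be a smooth toric Calabi-Yau 3-fold, and let $L=L_1\sqcup\dots\sqcup L_s$ be Aganagic-Vafa outer branes on distinct legs, with framings $f_1,\dots,f_s\in\mathbb Z$. An *open class* is an effective class $\beta\in H_2(X,L;\mathbb Z)$ whose winding numbers $d_1,\dots,d_s$ are not all zero. For partitions $\mu^i\vdash d_i$, let $N_{g,\beta,\vec\mu}$ be the open Gromov-Witten invariant [LLLZ, FL]. The *open BPS invariants* $n_{g,\beta,\vec\mu}$ are defined by the Labastida-Mariño-Ooguri-Vafa formula [OV, LMV, MV]

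$$
\sum_{g}N_{g,\beta,\vec\mu}\,g_s^{2g-2+\ell(\vec\mu)}=\frac1{z_{\vec\mu}}\sum_{k\mid\beta,\vec\mu}\sum_g(-1)^{\ell(\vec\mu)+g}k^{\ell(\vec\mu)-1}n_{g,\frac\beta k,\frac{\vec\mu}k}\Big(2\sin\frac{kg_s}2\Big)^{2g-2}\prod_{i,j}2\sin\frac{\mu^i_jg_s}2 .
$$

Here $\ell(\vec\mu)$ is the total number of parts and $z_{\vec\mu}=\prod_i|\mathrm{Aut}(\mu^i)|\prod_j\mu^i_j$.

Yu [Yu, Theorem 1.1] proved that, for all $\beta$ and $\vec\mu$, the numbers $n_{g,\beta,\vec\mu}$ are integers and vanish for $g\gg0$. That theorem does not say where the vanishing begins, which is the question we study.

Close up the disk bounded by $L_i$ to a rational curve $C_i$ with normal bundle $\mathcal O(f_i)\oplus\mathcal O(-f_i-1)$. This produces a formal toric 3-fold $\hat Y$ [LLLZ, FL]. An *invariant curve* is a compact Cohen-Macaulay curve $C\subset\hat Y$ defined by monomial ideals. Its *genus* is $1-\chi(\mathcal O_C)$, and its cross-section along $C_i$ is a partition $\lambda^i(C)$. Define

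$$
\gamma(\beta):=\text{the largest genus of a connected invariant subcurve of a connected invariant curve of class }\beta,
$$

with $\gamma(\beta)=-\infty$ if there is no such curve. It is the maximum of the explicit piecewise quadratic function (3.1) over a finite set. Let $\mathcal C(\beta)$ be the set of connected invariant curves of class $\beta$ and genus $\gamma(\beta)$. We write $\beta'\le\beta$ if $\beta-\beta'$ is zero or the class of an invariant curve.

**Theorem 1.1** (See Theorem 3.1 and Section 3.5). *Let $X$, $L$ and the framings be arbitrary, and let $\beta$ be an open class.*

1. *We have $n_{g,\beta,\vec\mu}=0$ for all $g>\gamma(\beta)$ and all $\vec\mu$.*
2. *If $\gamma(\beta)\ge0$, then*
$$n_{\gamma(\beta),\beta,\vec\mu}=\varepsilon(\beta)\sum_{C\in\mathcal C(\beta)}\prod_{i=1}^s\chi_{\lambda^i(C)}(\mu^i).$$
*Here $\varepsilon(\beta)$ is the sign (2.1), $\chi_\lambda$ is the irreducible character of the symmetric group, and every non-empty $\lambda^i(C)$ is a hook. Thus the bound is attained if and only if $\mathcal C(\beta)\ne\emptyset$, and it is then attained at $\mu^i=(1^{d_i})$.*
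3. *If $\gamma(\beta)\ge0$, then some open class $\beta'\le\beta$ has a non-zero invariant of genus at least $\gamma(\beta)$. Hence every genus bound that is monotone in the class is at least $\gamma$.*

The optimal bound in terms of the symplectic area $\omega$ follows. Let $e(X)$ be the number of torus fixed points of $X$.

**Corollary 1.2** (See Section 3.5). *With the explicit constant $c$ of (3.5), we have $n_{g,\beta,\vec\mu}=0$ whenever*
$$g>c\,\omega(\beta)^2+1+e(X)/8.$$
*If the toric graph of $X$ is connected, then the largest genus of a non-zero open BPS invariant of area at most $N$ is $cN^2+O(N)$.*

The expectation that arithmetic genus controls BPS invariants goes back to Katz, Klemm and Vafa [KKV]. For Castelnuovo bounds on projective 3-folds, see [LR, Liu]. In the closed toric case, finiteness is due to Peng [Pe] and Konishi [Ko]. Open invariants of $\mathbb C^3$, the resolved conifold and strip geometries have been studied through explicit formulas and quivers in [MV, LZ, Zhu, PS].

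The closest work in method is that of Guo-Zhou [GZ] and Wang-Yang [WY]. They obtain the top genus and the leading invariants of local $\mathbb P^2$ from degree estimates for the two-legged vertex. We also estimate degrees, starting from the box-counting formula of Okounkov, Reshetikhin and Vafa [ORV]. The main new ingredient is a superadditivity property of the genus on an arbitrary toric graph (Lemma 3.3), which rules out cancellation in the logarithm of the partition function.

### 1.2. The top genus of an individual class

The *top genus* of $\beta$ is the largest $g$ such that $n_{g,\beta,\vec\mu}\neq0$ for some $\vec\mu$. In Section 4 we describe a finite reduction by reflections, modelled on Kac's reduction of roots to the fundamental region [Kac]. It assigns to $\beta$ a possibly empty list $R(\beta)$ of invariant 1-cycles.

**Theorem 1.3** (See Theorem 4.2). *Suppose that $X$ contains no $(-1,-1)$-curve, and let the branes and framings be arbitrary. An open class $\beta$ has a non-zero BPS invariant if and only if $R(\beta)\ne\emptyset$. In that case its top genus is $\max_{\vec d\in R(\beta)}\gamma(\vec d)$.*

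This applies to $\mathbb C^3$, to $A_n\times\mathbb C$, and to local $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ and $\mathbb F_2$. In examples the maximum can be evaluated.

**Corollary 1.4** (See Example 4.3). *Consider local $\mathbb P^2$ with one outer brane of framing $f\ge0$. In closed degree $k\ge1$, and for every winding profile $\mu\vdash d$, the largest genus of a non-zero invariant is exactly*
$$\binom{k-1}2+f\binom d2+\max_{0\le x\le k-1}x(d-k-1-x).$$

### 1.3. Geometries with $(-1,-1)$-curves

One might hope that the top genus of a class with non-zero invariants always equals $\gamma(\beta)$, or else the largest genus of a connected curve of class exactly $\beta$. Example 4.4 disproves both statements on the resolved conifold.

One case remains open. Suppose that $\mathcal C(\beta)=\emptyset$ and that a $(-1,-1)$-curve can occur in $\beta$ with multiplicity at least two. Theorem 1.1 then shows that the top genus is less than $\gamma(\beta)$, but we do not determine it in general.

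## 2. Invariant curves and the topological vertex

We use the conventions of [Yu, Section 2] for the graph, the framings and the vertex.

### 2.1. Preliminaries

A partition $\lambda$ is a set of boxes $(i,j)$, with row $i$ and column $j$ numbered from $0$. Put $\kappa_\lambda=2\sum_{(i,j)\in\lambda}(j-i)$. We write
$$[k]=q^{k/2}-q^{-k/2},\qquad t=[1]^2,\qquad q^{\lambda+\rho}=(q^{\lambda_1-1/2},q^{\lambda_2-3/2},\dots).$$
All rational functions are expanded at $q=\infty$. The vertex is the cyclically symmetric function
$$
\mathcal W_{\lambda^1,\lambda^2,\lambda^3}=q^{\kappa_{\lambda^3}/2}s_{\lambda^2}(q^\rho)\sum_\eta s_{\lambda^1/\eta}(q^{(\lambda^2)^t+\rho})\,s_{(\lambda^3)^t/\eta}(q^{\lambda^2+\rho}).
$$

### 2.2. The toric graph

Let $\Gamma$ be the graph of $\hat Y$. Its trivalent vertices are the fixed points of $X$, and it has one univalent vertex for each brane. Its compact edges are the *inner edges*, which are the invariant projective lines of $X$, and the *brane edges* $C_i$. Unless stated otherwise, edges are compact.

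Let $E$ be the set of edges and $E^o$ the set of oriented edges. The reverse of $e\in E^o$ is $-e$. The $i$-th brane edge, oriented towards its univalent end, is $e_i$.

Each $e\in E^o$ carries an integer $n^e=-n^{-e}$, with $n^{e_i}=f_i$. The corresponding curve has normal bundle $\mathcal O(a_e)\oplus\mathcal O(a_{-e})$, where
$$a_e=n^e-1\ \text{ on inner edges},\qquad a_{e_i}=f_i,\qquad a_{-e_i}=-f_i-1.$$
Thus $\tau_e:=-(a_e+a_{-e})$ is the number of trivalent endpoints of $e$.

A *degree* is a vector $\vec d\in\mathbb Z_{\ge0}^E$, and $\pi(\vec d)\in H_2(X,L;\mathbb Z)$ is its class. It is *connected* if its support is a connected graph, and *open* if its support contains a brane edge. Every edge has positive area $\omega_e$, so each class has finitely many degrees. Set
$$
\varepsilon(\vec d)=(-1)^{1+\sum_{e\text{ inner}}a_ed_e+\sum_if_id_i}.\tag{2.1}
$$

**Lemma 2.1.** *The sign $\varepsilon(\vec d)$ depends only on $\beta=\pi(\vec d)$.*

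*Proof.* The ray generators of the fan lie in an affine lattice plane, which has four residue classes modulo 2. Fix one class, and let $D$ be the sum of the toric divisors whose generators lie in it.

An inner edge $e$ has a wall relation $b+b'+a_eb_1+a_{-e}b_2=0$, whose coefficients are its intersection numbers with the toric divisors. The basis $b,b_1,b_2$ occupies three residue classes. If $a_e$ is even, then $b'\equiv b$. If $a_e$ is odd, then $b'$ lies in the fourth class. In both cases $D\cdot e\equiv a_e \pmod 2$. So the sum over inner edges in (2.1) is congruent to the pairing of $D$ with the closed part of $\beta$. ∎

### 2.3. Invariant curves

An invariant curve, or simply a *curve*, is an assignment $\vec\lambda$ of partitions to oriented edges with $\lambda(-e)=\lambda(e)^t$. Non-compact edges carry $\emptyset$. The degree $|\vec\lambda|$ has entries $|\lambda(e)|$, and $\lambda^i(C)=\lambda(e_i)$.

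Let $v$ be a trivalent vertex with outgoing edges $e^1,e^2,e^3$ in counterclockwise order, non-compact ones included. Put $\vec\lambda^v=(\lambda(e^1),\lambda(e^2),\lambda(e^3))$. With indices modulo 3, consider the cylinders
$$K_j=\{p\in\mathbb Z_{\ge0}^3:(p_{j+2},p_{j+1})\in\lambda(e^j)\}.$$
Let $N(p)$ be the number of cylinders containing $p$, and put $o_v=\sum_p\max(N(p)-1,0)$. Define
$$
\psi(\vec\lambda)=\sum_{e\in E}\ \sum_{(i,j)\in\lambda(e)}(a_ej+a_{-e}i-1)+\sum_vo_v.\tag{2.2}
$$
The first sum does not depend on the chosen orientations. By [MNOP, Lemma 5], $\psi=-\chi(\mathcal O_C)$, so the genus is $1+\psi$. The proofs below use only (2.2).

### 2.4. The topological vertex

Let $y^i$ be an alphabet with power sums $p_k(y^i)=P^i_k/[k]$. Consider
$$
Z=\sum_{\vec\lambda}Q^{|\vec\lambda|}\prod_{e\in E}(-1)^{(n^e+1)|\lambda(e)|}q^{n^e\kappa_{\lambda(e)}/2}\prod_v\mathcal W_{\vec\lambda^v}\prod_{i}s_{\lambda(-e_i)}(y^i).\tag{2.3}
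$$
The sum includes the empty curve and the curves that avoid all brane edges. Write $\log Z=\sum F_{\vec d,\vec\mu}(q)Q^{\vec d}P_{\vec\mu}$. With $\mathrm{mob}$ the Möbius function, set
$$
G_{\vec d,\vec\mu}=(-1)^{\ell(\vec\mu)+1}z_{\vec\mu}\sum_{k\mid\vec d,\vec\mu}\frac{\mathrm{mob}(k)}kF_{\vec d/k,\vec\mu/k}(q^k).
$$
The topological vertex formula [AKMV, LLLZ, MOOP], in the normalization of [Yu, Sections 2.5 and 3.4], states that for open $\beta$,
$$
\sum_{g\ge0}n_{g,\beta,\vec\mu}\,t^{g-1}=\sum_{\pi(\vec d)=\beta}G_{\vec d,\vec\mu}.\tag{2.4}
$$
The left side is a finite sum by Yu's theorem, and $t^{g-1}=q^{g-1}(1+O(q^{-1}))$. Therefore the leading term of the right side gives the largest genus and its invariant.

If $\vec d$ is disconnected, then $Z$ factors after setting $Q_e=0$ outside the support of $\vec d$. In that case $G_{\vec d,\vec\mu}=0$.

**Lemma 2.2.** *Let $\vec\lambda$ have degree $\vec d$. The coefficient of $Q^{\vec d}P_{\vec\mu}$ in its summand of (2.3), multiplied by $(-1)^{\ell(\vec\mu)+1}z_{\vec\mu}$, is*
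$$\varepsilon(\vec d)\prod_i\chi_{\lambda(e_i)}(\mu^i)\cdot q^{\psi(\vec\lambda)}\big(1+O(q^{-1})\big).$$

*Proof.* Let $\mathsf V_{\vec\lambda^v}(p)$ count the plane partitions with legs $K_1,K_2,K_3$ by renormalized volume. By [ORV, (3.20), (3.21)], see also [BKY, Section 3],
$$
\mathcal W_{\vec\lambda^v}=q^{-\sum_{m=1}^3\sum_{(i,j)\in\lambda(e^m)}(i+\frac12)}\ \frac{\mathsf V_{\vec\lambda^v}(q^{-1})}{\mathsf V_{\emptyset,\emptyset,\emptyset}(q^{-1})}.
$$
The unique smallest plane partition is $K_1\cup K_2\cup K_3$, whose renormalized volume is $-o_v$. So the quotient is $q^{o_v}(1+O(q^{-1}))$.

A box on an inner edge contributes the exponent $n^e(j-i)-(i+\frac12)-(j+\frac12)$. A box of $\lambda(e_m)$ on a brane edge contributes $f_m(j-i)-(i+\frac12)-\frac12$, where the last term comes from the factors $1/[k]$. Both agree with (2.2). The coefficient follows from $s_\lambda=\sum_\mu\chi_\lambda(\mu)p_\mu/z_\mu$ and $\chi_{\lambda^t}(\mu)=(-1)^{|\mu|-\ell(\mu)}\chi_\lambda(\mu)$. ∎

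## 3. The genus bound

### 3.1. Definitions and statements

For a connected degree $\vec d$, let $\gamma(\vec d)\ge0$ be the largest genus of a connected curve of degree at most $\vec d$. Let $\mathcal C(\vec d)$ be the set of curves of degree exactly $\vec d$ and genus $\gamma(\vec d)$. Then $\gamma(\beta)$ is the maximum of $\gamma(\vec d)$ over the connected degrees of class $\beta$. A *hook curve* is a curve all of whose non-empty partitions are hooks.

**Theorem 3.1.** *Let $\vec d$ be connected and open. Every connected curve of degree at most $\vec d$ and genus $\gamma(\vec d)$ is a hook curve, and*
$$
G_{\vec d,\vec\mu}=\varepsilon(\vec d)\sum_{\vec\lambda\in\mathcal C(\vec d)}\prod_i\chi_{\lambda(e_i)}(\mu^i)\cdot q^{\gamma(\vec d)-1}+O\big(q^{\gamma(\vec d)-2}\big).
$$

The theorem rests on two lemmas, which are proved in Sections 3.2 and 3.4. For $k\ge0$, the *slice* $\vec\lambda^{(k)}$ is the hook curve obtained by keeping, on each edge, the boxes with $\min(i,j)=k$ and translating them by $(-k,-k)$.

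**Lemma 3.2.** *Every curve satisfies $\psi(\vec\lambda)\le\sum_k\psi(\vec\lambda^{(k)})$.*

**Lemma 3.3.** *Let $\vec d$ be connected and open. Let $A^1,\dots,A^m$, with $m\ge1$, be connected hook curves of total degree at most $\vec d$. Then $\sum_j\psi(A^j)\le\gamma(\vec d)-m$. Equivalently, their genera add up to at most $\gamma(\vec d)$.*

*Proof of Theorem 3.1.* Expand the logarithm. This writes $G_{\vec d,\vec\mu}$ as a finite linear combination of products of coefficients of summands of (2.3), evaluated at $q^k$. The summands belong to non-empty curves $\vec\lambda_1,\dots,\vec\lambda_r$ with $k\sum_j|\vec\lambda_j|=\vec d$. By Lemma 2.2, such a product is $O(q^{k\sum_j\psi(\vec\lambda_j)})$.

Take $k$ copies of every connected component of every slice of every $\vec\lambda_j$, and let $m$ be the number of hook curves obtained. Since $\psi$ is additive over components, Lemmas 3.2 and 3.3 give
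$$k\sum_j\psi(\vec\lambda_j)\le\gamma(\vec d)-m.$$
We have $m=1$ only if $k=r=1$ and $\vec\lambda_1$ is a connected hook curve. Lemma 2.2 now gives the formula. The same inequality, applied to a single curve of degree at most $\vec d$, gives the first assertion. ∎

### 3.2. Proof of Lemma 3.2

Put $h_e=\sum_{(i,j)\in\lambda(e)}\min(i,j)$. Translating a box by $(-k,-k)$ raises its contribution to (2.2) by $k\tau_e$. So the edge terms of the slices exceed those of $\vec\lambda$ by $\sum_e\tau_eh_e$. It therefore suffices to prove, at each trivalent vertex, that
$$o_v(\vec\lambda)\le\sum_ko_v(\vec\lambda^{(k)})+h_{e^1}+h_{e^2}+h_{e^3}.$$

Call $p\in K_j$ *exceptional for $j$* if $p_j<\min(p_{j+1},p_{j+2})$. There are exactly $h_{e^j}$ such points. Let $x(p)$ be the number of $j$ for which $p$ is exceptional.

Write $p=p'+(k,k,k)$ with $k=\min_jp_j$. Then $p$ is a non-exceptional point of $K_j$ if and only if $p'$ lies in the $j$-th cylinder of $\vec\lambda^{(k)}$. Hence $N(p)=N^{(k)}(p')+x(p)$, where $N^{(k)}$ counts the cylinders of the slice. It follows that
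$$\max(N(p)-1,0)\le\max(N^{(k)}(p')-1,0)+x(p).$$
Summing over $p$ completes the proof. ∎

### 3.3. Merging hook curves

We record a hook curve by the first row lengths $A_e=\lambda(e)_1$ for $e\in E^o$. On its support $S$ we have $A_e\ge1$, and the degree is $|A|_e=A_e+A_{-e}-1$. An edge is *reduced* if $|A|_e=1$.

The *corners* at a trivalent vertex are the three pairs $\{e^j,-e^{j+1}\}$. A corner of $S$ is one whose two edges lie in $S$. At a vertex of valence two in $S$, two of the four oriented edges of $S$ form a corner, and we call the other two the *gap*. A vertex of valence one in $S$ is a *leaf*. So at each endpoint that is not a leaf, an oriented edge of $S$ lies in exactly one corner or gap of $S$.

Define
$$
r_v(A)=\begin{cases}-1&\text{if $v$ has valence 3 in } S,\\ \min(A_e,A_{e'})-1&\text{if $v$ has valence 2 in $S$, with gap }\{e,e'\},\\ 0&\text{otherwise.}\end{cases}
$$
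Then
$$
\psi(A)=\sum_{e\in E^o}a_e\binom{A_e}2-\sum_{e\in E}|A|_e+\sum_{\text{corners }\{e,e'\}}A_eA_{e'}+\sum_vr_v(A).\tag{3.1}
$$
Indeed, for two non-empty hooks we have
$$|K_j\cap K_{j+1}|=A_{e^j}A_{-e^{j+1}}+m_j,\qquad m_j:=\min(A_{-e^j},A_{e^{j+1}})-1.$$
For three non-empty hooks, the triple intersection lies on the coordinate axes and has $1+m_1+m_2+m_3$ points. Finally, $o_v$ is the sum of the sizes of the double intersections minus the size of the triple intersection.

We use two consequences of (3.1).

**(F1)** For $e$ in $S$, raising $A_e$ by one changes $\psi$ by
$$a_eA_e-1+\sum_{\text{corners }\{e,e'\}}A_{e'}+\#\{\text{gaps }\{e,e'\}:A_{e'}>A_e\}.$$

**(F2)** Adding a new reduced edge changes $\psi$ by at least $-1$ plus the number of its endpoints that already lie in $S$.

For $e$ in $S$, let $l_e(A)$ be the number of its endpoints that are leaves, and set
$$
\delta_e(A)=a_e(A_e-1)+\sum_{\text{corners }\{e,e'\}\text{ of }S}(A_{e'}-1)-\#\{\text{gaps }\{e,e'\}:A_e>A_{e'}\}.\tag{3.2}
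$$
We say that $A$ is *tight* on the edge $e$ if $\delta_e\ge0$, $\delta_{-e}\ge0$ and $\delta_e+\delta_{-e}\ge l_e$. This condition plays the role of nefness for divisors on a surface.

**Lemma 3.4.** *A connected hook curve with $\psi\ge0$ has a connected subcurve that is tight on all its edges and whose value of $\psi$ is no smaller.*

*Proof.* Let $A$ be minimal among the connected subcurves whose value of $\psi$ is no smaller. If $A_e=1$, then $\delta_e\ge0$ by (3.2). If $A_e\ge2$, then by (F1) lowering $A_e$ by one decreases $\psi$ by $\delta_e+1-l_e$. Minimality then gives $\delta_e\ge l_e$.

It remains to treat a reduced edge with $l_e>0$. A single reduced edge has $\psi=-1$, so $l_e=1$. By (3.1), deleting the edge decreases $\psi$ by at most $\delta_e+\delta_{-e}$. Minimality gives $\delta_e+\delta_{-e}\ge1$. ∎

**Lemma 3.5.** *Let $A$ and $B$ be connected hook curves whose supports share a vertex and are not one and the same cycle. Suppose that both are tight on every common edge. Then there is a connected hook curve $C$ of degree $|A|+|B|$ with $\psi(C)\ge\psi(A)+\psi(B)+1$.*

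*Proof.* Orient the common edges so that in-degree and out-degree differ by at most one at every vertex. Such an orientation is obtained by joining the odd vertices to an auxiliary vertex and following Euler circuits. For an oriented common edge $e$, let $\theta^+_e$ be $1$ if $e$ agrees with this orientation and $0$ otherwise. Put $\theta^-_e=1-\theta^+_e$, and define
$$
C^\pm_e=\begin{cases}A_e+B_e-1+\theta^\pm_e&\text{on common edges},\\ A_e+B_e&\text{elsewhere}.\end{cases}
$$
Both $C^+$ and $C^-$ are connected hook curves of degree $|A|+|B|$. A bar will denote the average over the two signs. Since $\psi$ takes integer values, it suffices to prove that
$$\Delta:=\overline{\psi(C)}-\psi(A)-\psi(B)>0.$$

*Edge terms.* The degree terms of (3.1) cancel. An oriented common edge contributes
$$\tfrac12a_e\big(B_e(A_e-1)+A_e(B_e-1)+1\big).\tag{3.3}$$
Let $k_v$ be the number of common edges at $v$. The terms $\frac12a_e$ add up to $-\frac12\sum_{e\text{ common}}\tau_e\ge-\frac12\sum_vk_v$. To the other terms we apply
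$$a_e(A_e-1)\ge\delta_e(A)-\sum_{\text{corners }\{e,e'\}\text{ of }\operatorname{supp}A}(A_{e'}-1)\tag{3.4}$$
and the same inequality for $B$.

By tightness, the resulting terms $\frac12(B_e\delta_e(A)+A_e\delta_e(B))$ add up to at least $\frac12\sum_vl_v$. Here $l_v$ counts those of $A$ and $B$ for which $v$ is a leaf lying on a common edge. We charge the subtracted terms of (3.4) to their corners.

*Corner terms.* The net contribution of a corner $\{e,e'\}$ is $\overline{C_eC_{e'}}-A_eA_{e'}-B_eB_{e'}$ minus its charges. Up to exchanging $A$ and $B$, it vanishes except in the following cases.

- If both edges are common, it equals $\overline{\theta_e\theta_{e'}}$. This is $\frac12$ if the chosen orientation enters the vertex along one edge and leaves along the other, and $0$ otherwise. These terms total $\frac12$ when $k_v=2$, and $1$ when $k_v=3$.
- If $e$ is common and $e'$ lies only in $A$, it equals
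$$(B_e-\tfrac12)A_{e'}-\tfrac12B_e(A_{e'}-1)=\tfrac12(B_e-1)A_{e'}+\tfrac12B_e\ \ge\ B_e-\tfrac12.$$
- If $e$ lies only in $A$ and $e'$ only in $B$, it equals $A_eB_{e'}$.

*Vertex totals.* We have obtained $\Delta\ge\sum_v\Delta_v$, summed over the common vertices. Here $\Delta_v$ is the sum of the corner terms at $v$, the term $\overline{r_v(C)}-r_v(A)-r_v(B)$, and $\frac12(l_v-k_v)$.

The *type* of $v$ is the triple formed by its valence in $A$, its valence in $B$, and $k_v$. The table lists all types up to exchanging $A$ and $B$. Every entry is a lower bound, and $r_A=r_v(A)$, $r_B=r_v(B)$.

| type | corners | $r$-term | $\frac12(l_v-k_v)$ | $\Delta_v$ |
|---|---|---|---|---|
| $(3,3,3)$ | $1$ | $1$ | $-\frac32$ | $\frac12$ |
| $(3,2,2)$ | $\frac32+r_B$ | $-r_B$ | $-1$ | $\frac12$ |
| $(3,1,1)$ | $1$ | $0$ | $0$ | $1$ |
| $(2,2,2)$ | $\frac12$ | $\frac12$ | $-1$ | $0$ |
| $(2,2,1)$ | $2+r_A+r_B$ | $-1-r_A-r_B$ | $-\frac12$ | $\frac12$ |
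| $(2,1,1)$ | $\frac12$ | $0$ | $0$ | $\frac12$ |
| $(2,1,0)$ | $2+r_A$ | $-1-r_A$ | $0$ | $1$ |
| $(1,1,1)$ | $0$ | $0$ | $\frac12$ | $\frac12$ |
| $(1,1,0)$ | $1$ | $0$ | $0$ | $1$ |

Two observations are used in the table. First, suppose that $B$ has valence two and that an oriented edge $e$ of $B$ forms a corner with an edge outside $B$. Then $e$ lies in the gap of $B$, so $B_e\ge r_B+1$. The same holds for $A$. Second, in type $(2,2,2)$ both members of the gap have the same value $\theta^\pm$, so $r_v(C^\pm)\ge r_A+r_B+\theta^\pm$.

Thus $\Delta>0$ unless every common vertex has type $(2,2,2)$. In that case connectedness forces both supports to be the same cycle, which was excluded. ∎

### 3.4. Proof of Lemma 3.3

For $m=1$ the lemma is the definition of $\gamma(\vec d)$. Let $m\ge2$. By induction, it suffices to find $m-1$ connected hook curves of total degree at most $\vec d$ whose total $\psi$ is larger by at least one.

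If some $\psi(A^j)$ is negative, discard $A^j$. Otherwise, by Lemma 3.4, we may assume that all $A^j$ are tight. Let $S$ be the support of $\vec d$.

*Case 1: two supports meet and are not the same cycle.* Merge the two curves by Lemma 3.5.

*Case 2: Case 1 does not occur, and $A^1$ and $A^2$ are supported on the same cycle $O$.* Since $S$ is connected and contains a brane edge, some edge of $S$ outside $O$ touches $O$. No $A^j$ uses this edge, because every support that meets $O$ equals $O$. Add it to $A^1$ as a reduced edge. This does not decrease $\psi(A^1)$, by (F2). It does not decrease $\delta_e(A^1)$ for $e$ in $O$, by (3.2). Lemma 3.5 now applies to the enlarged curve and $A^2$.

*Case 3: the supports are pairwise disjoint.* Take a shortest path in $S$ that joins two different supports. Its edges and interior vertices lie in no support. Adding it as a reduced path joins two of the curves, and by (F2) it raises $\psi$ by at least one. ∎

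### 3.5. Optimality

*Proof of Theorem 1.1.* Parts (1) and (2) follow by inserting Theorem 3.1 and Lemma 2.1 into (2.4). The last assertion of (2) holds because $\chi_\lambda(1^d)>0$.

For (3), choose a connected $\vec d$ of class $\beta$ with $\gamma(\vec d)=\gamma(\beta)$, and a connected hook curve $A$ of this genus with $|A|\le\vec d$. By (F2) we may add reduced edges until $A$ has the same support as $\vec d$. The class $\beta'$ of $A$ is then open, and it satisfies $\beta'\le\beta$ and $\gamma(\beta')\ge\gamma(\beta)$.

If $\gamma(\beta')=\gamma(\beta)$, then $A\in\mathcal C(\beta')$ and (2) applies. Otherwise $\beta'\neq\beta$, and we repeat the argument with $\beta'$. The area drops by at least $\min_e\omega_e$ each time, so the process stops. ∎

Define
$$
\mathsf Q(x)=\frac12\sum_{e\in E^o}a_ex_e^2+\sum_{\text{corners }\{e,e'\}}x_ex_{e'},\qquad c=\max\Big\{\mathsf Q(x):x\in\mathbb R_{\ge0}^{E^o},\ \sum_{e\in E^o}\omega_ex_e\le1\Big\}.\tag{3.5}
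$$

*Proof of Corollary 1.2.* Let $A$ be a hook curve of area at most $\omega(\beta)$. Put $x_e=A_e-\frac12$ on its support and $x_e=0$ elsewhere. Then $x_e+x_{-e}=|A|_e$, so $\mathsf Q(x)\le c\,\omega(\beta)^2$.

Substitute into (3.1). Split each term $-|A|_e$ equally between the endpoints of $e$, and split the constant $\tau_e/8$ among its trivalent endpoints. Then $\psi(A)-\mathsf Q(x)$ is a sum over the vertices of the support:

- a vertex of valence three contributes $\frac18$;
- a vertex of valence two with gap $\{e,e'\}$ contributes $-\frac12|A_e-A_{e'}|$;
- a leaf contributes at most $-\frac38$.

Hence $\gamma(\beta)\le c\,\omega(\beta)^2+1+e(X)/8$.

Now let $\Gamma$ be connected, and let $x$ attain the maximum in (3.5). The hook curve with $A_e=\lfloor Nx_e\rfloor+1$ for all $e\in E^o$ is connected and open. It has area at most $N+O(1)$ and genus $cN^2+O(N)$. Theorem 1.1(3) gives the lower bound. ∎

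## 4. The top genus of an individual class

### 4.1. Reflections

Let $\vec d$ be an open degree with support $S$. An edge of $S$ is *free* if it has an orientation $e$ with $a_e=0$ that lies in no corner of $S$. A free edge has at most one neighbor in $S$ at each trivalent endpoint. Let $\sigma_e(\vec d)$ be the sum of the degrees of the neighbors of $e$. A free edge is *excessive* if $\tau_ed_e>\sigma_e(\vec d)$.

The next lemma is a case of the summation of the vertex on a strip, due to Iqbal and Kashani-Poor [IK].

**Lemma 4.1.** *Let $\vec d$ be open, and let $e$ be a free edge.*

1. *If $e$ is inner, then $G_{\vec d,\vec\mu}$ is unchanged when $d_e$ is replaced by $\sigma_e(\vec d)-d_e$. Here $G=0$ for vectors with a negative entry.*
2. *If $e$ is an excessive brane edge and $S\ne\{e\}$, then $G_{\vec d,\vec\mu}=0$.*

*Proof.* Set the variables of the edges outside $S$ to zero. Write $Q=Q_e$ and $x=q^\rho$.

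(1) Here $n^e=1$. Let $\nu$ and $\xi$ be the outgoing partitions on the two possible neighbors of $e$. The skew Cauchy identity [Mac, I.5, Example 26] gives
$$
\begin{aligned}
\sum_\lambda Q^{|\lambda|}q^{\kappa_\lambda/2}\mathcal W_{\lambda,\emptyset,\nu}\mathcal W_{\xi,\emptyset,\lambda^t}
&=q^{\kappa_\nu/2}\sum_{\lambda,\eta,\eta'}Q^{|\lambda|}s_{\lambda/\eta}(x)s_{\lambda/\eta'}(x)s_{\nu^t/\eta}(x)s_{\xi/\eta'}(x)\\
&=\Pi\cdot q^{\kappa_\nu/2}\sum_\zeta Q^{|\zeta|}s_{\nu^t/\zeta}(x,Qx)\,s_{\xi/\zeta}(x,Qx),
\end{aligned}
$$
where $\Pi=\prod_{i,j}(1-Qx_ix_j)^{-1}$. By homogeneity, the last sum is a polynomial $p(Q)$ satisfying $p(Q)=Q^{|\nu|+|\xi|}p(Q^{-1})$.

So $Z/\Pi$ is invariant under the stated linear involution of exponents, and hence so is its logarithm. The series $\log\Pi$ has no open terms, and the involution preserves divisibility. This proves (1).

(2) Let $e$ be the $i$-th brane edge, so that $f_i\in\{0,-1\}$. The vertex is $\mathcal W_{\lambda,\emptyset,\nu}$ if $f_i=0$, and $\mathcal W_{\nu,\emptyset,\lambda}$ if $f_i=-1$. The corresponding sums over $\lambda$ are
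$$\sum_\lambda(-Q)^{|\lambda|}s_{\lambda/\eta}(x)s_{\lambda^t}(y^i)\qquad\text{and}\qquad\sum_\lambda Q^{|\lambda|}s_{\lambda^t/\eta}(x)s_{\lambda^t}(y^i),$$
where $|\eta|\le|\nu|$. By the skew Cauchy identities, each is a factor $\Pi'$ independent of $\eta$ times a term of degree $|\eta|$ in $Q$.

Thus all exponents of $Z/\Pi'$ satisfy $d_e\le\sigma_e$, and so do those of its logarithm. The series $\log\Pi'$ involves only degrees supported on $e$. ∎

### 4.2. Reduction of degrees

Apply the following steps, in order, to an open degree $\vec d$.

1. If $\vec d$ has a negative entry or is disconnected, discard it.
2. If all its entries are at most one, output $\vec d$.
3. If it has an excessive brane edge, discard it. Also discard it if its support is a chain of free edges joining two univalent vertices of $\Gamma$ and $\vec d$ is constant on that chain.
4. If it has an excessive inner edge $e$, replace $d_e$ by $\sigma_e(\vec d)-d_e$ and return to Step 1.
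5. Otherwise, output $\vec d$.

Step 4 lowers $\sum_ed_e$, so the procedure ends. Let $R(\beta)$ be the list of outputs, with repetitions, obtained from all degrees of class $\beta$. Any choices may be made in Step 4.

**Theorem 4.2.** *Let $\beta$ be an open class. Assume that every connected degree of class $\beta$ has $d_e\le1$ on all edges with $a_e=a_{-e}=-1$.*

*If $R(\beta)$ is empty, then all $n_{g,\beta,\vec\mu}$ vanish. Otherwise the top genus of $\beta$ is $g^*=\max_{\vec d\in R(\beta)}\gamma(\vec d)$, and*
$$
n_{g^*,\beta,\vec\mu}=\varepsilon(\beta)\sum_{\substack{\vec d\in R(\beta)\\ \gamma(\vec d)=g^*}}\ \sum_{\vec\lambda\in\mathcal C(\vec d)}\prod_i\chi_{\lambda(e_i)}(\mu^i).
$$
*This number is non-zero for $\mu^i=(1^{d_i})$.*

*Proof.* Step 4 preserves $G_{\vec d,\vec\mu}$ by Lemma 4.1. It preserves $\varepsilon$ because $a_e$ is even, and it does not change the degree of any $(-1,-1)$-edge. By (2.4) and Theorem 3.1, it therefore suffices to prove two claims.

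*Claim 1: a discarded degree has $G_{\vec d,\vec\mu}=O(q^{-2})$.*

By Section 2.4 and Lemma 4.1, we have $G_{\vec d,\vec\mu}=0$ except possibly in two cases: the support is a single free brane edge, or it is the chain of Step 3. In both cases $\vec d$ has an entry greater than one.

Consider a hook curve with this support, and number the edges $0,\dots,r$ along it. Let $\alpha_j+1$ be the row length for the orientation with $a_e=0$, and $\alpha'_j+1$ the row length for the opposite orientation. By (3.1), the genus is $-\alpha_0-\alpha'_0-\binom{\alpha'_0+1}2$ for a single edge. For the chain it is
$$
-\sum_{j=0}^r\alpha_j+\sum_{j=1}^r\min(\alpha_{j-1},\alpha_j)-\frac12\sum_{j=1}^r(\alpha'_j-\alpha'_{j-1})^2-\frac12(\alpha'_0+\alpha'_r).
$$
Both expressions are negative unless all $\alpha_j$ and $\alpha'_j$ vanish. By Theorem 3.1 and (F2), $\gamma(\vec d)$ is attained by a hook curve with full support. So $\gamma(\vec d)=0$ and $\mathcal C(\vec d)=\emptyset$, and Theorem 3.1 gives the claim.

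*Claim 2: an output has $\mathcal C(\vec d)\ne\emptyset$.*

Consider the hook curves with the same support as $\vec d$, degree at most $\vec d$, and genus $\gamma(\vec d)$. Choose one, $A$, of largest total degree. Put $u=\vec d-|A|$, and suppose that $u\neq0$. Then $\vec d$ was output in Step 5.

Let $e$ be an edge with $u_e>0$. Since $d_e\ge2$, it is not a $(-1,-1)$-edge, so we can orient it with $a_e\ge0$. By the choice of $A$, raising either $A_e$ or $A_{-e}$ strictly lowers $\psi$.

Apply (F1) to $e$. It shows that $a_e=0$, that $e$ lies in no corner of the support, and that $A_{e'}\le A_e$ for each gap $\{e,e'\}$. In particular $e$ is free.

Each neighbor has one orientation $e'$ that forms a gap with $e$, and then $\{-e,-e'\}$ is a corner. Applying (F1) to $-e$ gives $\sum_{e'}A_{-e'}\le\tau_eA_{-e}$. There are at most $\tau_e$ neighbors, so
$$\sigma_e(|A|)=\sum_{e'}(A_{e'}-1+A_{-e'})\le\tau_e|A|_e.$$
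Since $e$ is not excessive for $\vec d$, we obtain $\tau_eu_e\le\sigma_e(u)$.

Now take $e$ with $u_e$ maximal. It must have exactly $\tau_e$ neighbors, all with the same value of $u$. By connectedness, every edge of the support is then free and has exactly $\tau_e$ neighbors. The support contains a brane edge, so it is a chain joining two univalent vertices of $\Gamma$.

The same maximum argument, applied to $\tau_ed_e\le\sigma_e(\vec d)$, shows that $\vec d$ is constant on this chain. Such a degree is discarded in Step 3, which is a contradiction. Hence $u=0$ and $A\in\mathcal C(\vec d)$. ∎

### 4.3. Examples

In both examples there is one brane, with framing $f$, and the class has closed degree $k\ge1$ and winding number $d$. For a hook curve we write $A_{e_1}=u+1$ and $A_{-e_1}=v+1$. By (F2), it suffices to consider curves that contain the brane edge and at least one inner edge.

**Example 4.3** (Local $\mathbb P^2$). Each of the three lines has normal degrees $(1,-3)$. Number the lines so that the first forms a corner with $e_1$ and the second forms a corner with $-e_1$. Let $x_j+1$ be the row length of the $j$-th line in the direction of degree $-3$, with $x_j=0$ if the line is absent. Let $k'\ge1$ be the degree of the part of the curve lying in $\mathbb P^2$.

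By (3.1), the genus is at most
$$
\binom{k'-1}2+f\binom{u+1}2-(f+1)\binom{v+1}2+ux_1+vx_2+x_3-3\sum_j\binom{x_j+1}2.
$$
Equality holds if the first line is present and $v=x_2=x_3=0$.

Let $f\ge0$ and put $x=\max(x_1,x_2)$. Since $k'\le k-x$ and $u+v\le d-1$, the expression is at most
$$
\binom{k-x-1}2+f\binom d2+(d-1)x-3\binom{x+1}2=\binom{k-1}2+f\binom d2+x(d-k-1-x).
$$
The inequality is strict if $v>0$. For each $0\le x\le k-1$, it is an equality for a curve of the given class, namely one containing the first line with $u=d-1$, $x_1=x$ and $k'=k-x$.

So $\mathcal C(\beta)$ is non-empty, and all its members have $\lambda(e_1)=(d)$. Since $\chi_{(d)}=1$, Theorem 1.1 gives Corollary 1.4.

**Example 4.4** (The resolved conifold). Place the brane so that $e_1$ forms a corner with the inner edge. Let $x+1$ and $x'+1$ be the row lengths of the inner edge in the corner and in the gap, respectively. By (3.1), the genus is
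$$
f\binom{u+1}2-(f+1)\binom{v+1}2-\binom{x+1}2-\binom{x'+1}2+ux-\max(v,x').\tag{4.1}
$$
Let $f\ge0$ and $1\le k\le d$. Every maximizer has $v=x'=0$, and $(u,x)=(d-1,k-1)$ is a maximizer. So for every $\mu\vdash d$, the largest genus of a non-zero invariant is
$$f\binom d2+(d-1)(k-1)-\binom k2,$$
and the invariant in that genus is $\pm1$.

Summing (2.3) over the inner edge gives, up to a factor independent of the brane,
$$
\sum_\lambda\big((-1)^{f+1}Q_{e_1}\big)^{|\lambda|}q^{f\kappa_\lambda/2}s_\lambda(q^\rho)\,s_{\lambda^t}(y^1)\prod_{(i,j)\in\lambda}(1-Qq^{j-i}).
$$
Transpose $\lambda$ and use $s_\lambda(q^\rho)=q^{\kappa_\lambda/2}s_{\lambda^t}(q^\rho)$. This yields the flop symmetry: the invariants for $(f,k)$ and for $(-2-f,d-k)$ agree up to the sign $(-1)^{\ell(\mu)}$.

Take $(f,d,k)=(-2,4,3)$. By the symmetry and the case $(0,4,1)$, this class has top genus $0$. However, (4.1) with $(u,v,x,x')=(0,3,1,1)$ gives a connected curve of this class and genus $1$. The choice $(0,3,0,0)$ gives $\gamma(\beta)\ge3$. This disproves both statements of Section 1.3.
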